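\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bt}{\bar t_2'}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\TB}{\overline{tb}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\large\bf TWIST LENGTH, NEGATIVE CROSSINGS AND APPLICATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We use the von Neumann $\rho$-invariant to estimate the length of the twists
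in a knot diagram with few negative crossings. The estimates are linear, which
is the best possible order.

As applications, we obtain for all $k$ versions of two theorems that Stoimenow
proved for $k\le 4$. Every $k$-almost positive unknot diagram is trivializable
by crossing number reducing wave moves and a number of further wave moves
bounded in terms of $k$ alone. For fixed $k$, a linear number of Reidemeister
moves suffices for reduced diagrams. There are only finitely many $k$-almost
positive achiral knots. They have at most $(3k-1)^2$ crossings, and their
number lies between two exponential functions of $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

A knot diagram is \emph{$k$-almost positive} if exactly $k$ of its crossings
are negative. A knot is $k$-almost positive if $k$ is the least number of
negative crossings in its diagrams. A reduced positive diagram with at least
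one crossing depicts a non-trivial, and even a chiral, knot. It is an old
problem how much of this survives when $k$ grows. Przytycki and Taniyama
\cite{PT} described the unknot diagrams and the achiral knots for $k\le 2$.
Stoimenow \cite{St} reached $k\le4$, by a computation resting on his
classification of the generators of genus 4. He proved that for $k\le 4$
\begin{itemize}
\item reducing wave moves and factor slides trivialize every $k$-almost
positive unknot diagram \cite[theorem 1.1]{St}, and
\item the $k$-almost positive achiral knots are the achiral knots of $2k$
crossings \cite[theorem 1.3]{St}.
\end{itemize}
Neither statement holds verbatim for all $k$. The first fails for $k=5$
\cite[\S5.4]{St}, and the second for some $k\le 7$, since there is an achiral
knot of 15 crossings \cite{HTW}. In this paper we prove statements that
replace them for arbitrary $k$. No generator tables or computer calculations
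are used.

The first application concerns the unknot. The moves are recalled in
\S\ref{Smv}.

\begin{theorem}\label{TU}
For every $k$ there is a number $N_k$ such that the following holds for each
$k$-almost positive unknot diagram $D$ of $n$ crossings.
\begin{enumerate}
\item[(1)] $D$ is trivializable by wave moves, all but at most $N_k$ of which
reduce the crossing number. No intermediate diagram has more than $n+N_k$
crossings.
\item[(2)] If $D$ is reduced, it is trivializable by at most $N_k\,n$
Reidemeister moves.
\item[(3)] If $D$ is reduced, it arises by positive $\bt$ moves from a
$k$-almost positive unknot diagram of at most $Bk^2$ crossings, where $B$ is a
universal constant.
\end{enumerate}
\end{theorem}

Some non-reducing moves are necessary, by the example for $k=5$ just quoted.
There are even unknot diagrams that cannot be trivialized by Reidemeister moves
and reducing wave moves without raising the crossing number \cite{PZ,HL}. Part
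(2) may be compared with the bound $O(n^{6k^2-2k+4})$, obtained for $k\le 4$ in
\cite[\S5.6]{St}, and with Lackenby's bound $(236n)^{11}$ for all unknot
diagrams \cite{La}. A linear bound is clearly the best possible, and it is
false without a restriction on $k$ \cite{HN}.

The second application concerns achiral knots.

\begin{theorem}\label{TA}
There is a universal constant $B$ such that the following holds for all
$k\ge1$.
\begin{enumerate}
\item[(1)] The number $a_k$ of $k$-almost positive achiral knots is finite, and
$(2^{k-2}-1)/6\le a_k\le B^k$.
\item[(2)] Each such knot $K$ has crossing number $2k\le c(K)\le(3k-1)^2$.
\item[(3)] If $K$ is in addition semiadequate, then $c(K)\le Bk$.
\end{enumerate}
\end{theorem}

So $\log a_k$ has order $k$, just as for the achiral knots of $2k$ crossings.
For alternating knots $c(K)=2k$ holds by Thistlethwaite's work \cite{Th}; see
also \cite{St2} for a finiteness result in that setting. We know of no earlier
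proof that $a_k$ is finite for any $k\ge5$.

Both theorems rest on an estimate valid for all knots. Write $c_\pm(D)$ for the
number of positive resp.\ negative crossings of $D$, and $c_\pm(K)$ for the
minimum over all diagrams of $K$. A \emph{twist} of $D$ is a maximal chain of
positive crossings joined by reverse clasps. It is \emph{essential} if the
crossing circle around its two strands is not null-homotopic in the complement
of the knot (see definition \ref{Dtw}).

\begin{theorem}\label{TM}
There is a universal constant $A$ with the following property. Let $D$ be a
reduced diagram of a knot $K$, and put $\kappa=c_-(D)+c_+(K)$.
\begin{enumerate}
\item[(a)] The essential twists of $D$ contain altogether at most $A\kappa$
crossings.
\item[(b)] There is a sphere separating $K$ from the crossing circles of all
twists of more than $A\kappa$ crossings.
\end{enumerate}
\end{theorem}

Generator theory bounds the \emph{number} of twists \cite[theorem 3.1]{St},
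and theorem \ref{TM} bounds their \emph{length}. Both parts are sharp up to
the value of $A$ (example \ref{Ex}). It was known that twisting along one fixed
non-split circle can give the unknot only for boundedly many twist lengths
\cite{KMS,Ma}. Part (b) locates these lengths in terms of the diagram, for any
number of twists at once.

Our main tool is the $\rho$-invariant of Cheeger and Gromov \cite{ChG},
together with Cha's linear bound for it \cite{Cha}. The idea of using this
invariant to bound combinatorial complexity is due to Cha, and Cochran
\cite{Co} used it to detect chirality. What we add is the observation that each
twist contributes to $\rho$ an amount which depends only on its length and on
the order of its crossing circle in the chosen group. All these contributions
have the same sign. This is shown in \S\ref{Srho}, and theorem \ref{TM} is
deduced in \S\ref{Slen}. The applications follow in \S\ref{Sapp}. (Part (2) of
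theorem \ref{TA} has a separate short proof, combining results of K\'alm\'an
\cite{Ka} and Dynnikov--Prasolov \cite{DP}.)

For $k\le4$ the conclusions of \cite{St} remain more precise than ours. For
general $k$, the statement one would most like is that part (3) of theorem
\ref{TA} holds without semiadequacy. We do not prove this, and explain in
\S\ref{Sconj} what is missing.

\section{Preliminaries}

Throughout, $O(x)$ denotes a quantity whose absolute value is at most $x$ times
a universal constant. All 3-manifolds are oriented.

\subsection{Knots and diagrams}

Diagrams lie in $S^2$. We write $c(D)$, $s(D)$, $w(D)$ for the number of
crossings, the number of Seifert circles and the writhe of a knot diagram $D$.
Its \emph{genus} $g(D)$ is given by $2g(D)=c(D)-s(D)+1$. Mirror images are
denoted by $!D$ and $!K$. A diagram is \emph{reduced} if it has no nugatory
crossing. Removing a nugatory crossing raises neither $c_+$ nor $c_-$. If $K$
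is achiral and $k$-almost positive, then $c_+(K)=c_-(K)=k$. We abbreviate
\[
h(D)=g(D)+c_-(D)\,.
\]

\begin{lemma}\label{Lg}
If $D$ and $D'$ are diagrams of the same knot, then
$g(D)+g(D')\le c_-(D)+c_+(D')$. Hence
$h(D)+h(!D')\le 2\bigl(c_-(D)+c_+(D')\bigr)$.
\end{lemma}

\begin{proof}
Morton's inequalities for the skein polynomial \cite{Mo} give
$w(D)-s(D)+1\le w(D')+s(D')-1$. The left side equals $2g(D)-2c_-(D)$, and the
right side equals $2c_+(D')-2g(D')$.
\end{proof}

A \emph{reverse clasp} is a pair of crossings bounding a bigon region whose
boundary is a Seifert circle.

\begin{defi}\label{Dtw}
Let $D$ be a reduced diagram of $K$. A \emph{twist} of $D$ is a maximal
sequence of positive crossings in which consecutive ones form a reverse clasp.
It may consist of one crossing. We number the twists by $i=1,\dots,t$, let
$m_i$ be the number of crossings (the \emph{length}) of the $i$-th twist, and
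put $n_i=\lfloor m_i/2\rfloor$.

The \emph{crossing circle} $C_i$ is a small circle around the band that
Seifert's algorithm places at a crossing of the twist. It bounds a
\emph{crossing disk}, which meets $K$ in two points of opposite sign. These
disks are pairwise disjoint. We write $\mu_i$ for the meridian of $C_i$ and
$\lambda_i$ for its longitude on the crossing disk. The twist is
\emph{essential} if $C_i$ is not null-homotopic in $S^3\setminus K$, and
\emph{inessential} otherwise.
\end{defi}

For $I\subset\{1,\dots,t\}$ put $C_I=\bigcup_{i\in I}C_i$. This is an unlink.
The following count is a variant of the one in \cite[\S3]{St}.

\begin{lemma}\label{Lt}
If $D$ is reduced and $c(D)>0$, then $g(D)\ge1$ and $t\le 6g(D)-3+c_-(D)$.
\end{lemma}

\begin{proof}
The Seifert graph of $D$ has first Betti number $2g(D)$ and no vertex of
valence 1. So $g(D)\ge1$. After suppressing its vertices of valence 2, all
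valences are at least 3, and at most $6g(D)-3$ edges remain. The two crossings
at a Seifert circle of valence 2 lie on the same side of it, since otherwise
they would be nugatory. Thus they form a reverse clasp. Each remaining edge is
therefore a chain of reverse clasps, and the negative crossings cut these
chains into the twists.
\end{proof}

\subsection{Diagrammatic moves}\label{Smv}

A \emph{wave move} replaces an arc of the diagram that passes only over (or
only under) other strands by another such arc with the same endpoints. It is
\emph{reducing} if it lowers the crossing number. Unlike \cite{St}, we also
allow it to raise the crossing number. Every Reidemeister move is a wave move,
and a nugatory crossing can be removed by a reducing wave move. A
\emph{factor slide} is a wave move that carries a connected sum factor past a
crossing.

A positive \emph{$\bt$ move} makes a twist longer by two crossings. Since the
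two strands are oppositely oriented, this is a left-handed full twist, and $n$
such moves amount to $1/n$ surgery on the crossing circle. If a sphere separates
$C_I$ from $K$, then adding or removing full twists along $C_I$ does not change
the knot type, because the surgery leaves a ball containing $K$ untouched.

\subsection{The $\rho$-invariant}

To a closed 3-manifold $Y$ and a homomorphism $\phi:\pi_1Y\to\Gamma$ into an
arbitrary group one associates a real number $\rho(Y,\phi)$. We refer to
\cite{Cha} for a topological treatment, and use these facts.
\begin{enumerate}
\item[(R1)] $\rho(Y,\phi)$ does not change when $\phi$ is composed with an
injective homomorphism. It changes sign with the orientation of $Y$.
\item[(R2)] Let $W$ be a compact 4-manifold with a homomorphism
$\pi_1W\to\Gamma$. The sum of the $\rho$-invariants of its boundary components
is the difference of the $L^2$-signature and the ordinary signature of $W$.
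Each of these is bounded in absolute value by the dimension of the cokernel of
$H_2(\partial W)\to H_2(W)$, with coefficients in the von Neumann algebra of
$\Gamma$ resp.\ in $\mathbb R$.
\item[(R3)] \cite[theorems 1.5 and 1.9]{Cha} We have $\rho(Y,\phi)=O(x)$ for
all $\phi$ if $Y$ has a triangulation with $x$ tetrahedra, or if $Y$ is
obtained by surgery on a link of at most $x$ crossings with all framings $0$.
\item[(R4)] \cite{COT,CO} Let $Y$ be $0$-surgery on a knot, and let $\phi$ send
the meridian to the generator of $\bZ/r$, or of $\bZ$. Then $\rho(Y,\phi)$ is
the mean value of the Levine--Tristram signature of the knot over the $r$-th
roots of unity, resp.\ over the unit circle.
\end{enumerate}
We fix the overall sign of $\rho$ so that (R4) holds with positive torus knots
having negative signature. We also write $\bZ/\infty=\bZ$.

\subsection{Hyperbolic manifolds}\label{Shyp}

Fix a Margulis constant. The thin part of a hyperbolic 3-manifold $H$ of finite
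volume consists of disjoint cusps and tubes. From each cusp, and from each tube
of radius at least 2, delete the points at distance more than 1 from the thick
part. Call the remaining compact manifold $H^\circ$.

All points of $H^\circ$ lie within distance 2 of the thick part, so the
injectivity radius at these points has a universal lower bound. The boundary of
$H^\circ$ consists of flat tori. They have disjoint collars of width 1, on which
the metric is
\begin{equation}\label{collar}
ds^2+e^{2s}(dx^2+dy^2)\qquad\text{or}\qquad
ds^2+\sinh^2\!s\,dx^2+\cosh^2\!s\,dy^2\quad(s\ge1)\,.
\end{equation}
It follows that there are $O(\vol H)$ such tori, and that their closed
geodesics have length at least a universal constant $\ell_0>0$. Lengths of
slopes on cusps are always measured on these tori. We need four standard
results.
\begin{enumerate}
\item[(H1)] (The Gromov--Thurston $2\pi$ theorem, \cite[theorem 9]{BH}.) If
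some cusps of $H$ are filled along slopes longer than $2\pi$, the result has a
complete metric of negative curvature. The metric is changed only in the filled
cusps. There it is invariant under all translations of the boundary torus, so
the cores are closed geodesics.
\item[(H2)] \cite[theorem 5.1]{Ag} A boundary curve of an essential pair of
pants in $H$ has length at most 6.
\item[(H3)] \cite[\S6.5]{Thu}, \cite{So} The total volume of the hyperbolic
pieces of a non-split link exterior is a universal multiple of its simplicial
volume. The simplicial volume does not grow under Dehn filling. In particular,
if the exterior is a Dehn filling of the exterior of a link of $x$ crossings,
this total volume is $O(x)$.
\item[(H4)] \cite{BDG} A closed Riemannian 3-manifold of volume $V$, whose
sectional curvature and injectivity radius obey universal bounds, has a
triangulation with $O(V)$ tetrahedra.
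\end{enumerate}
Fact (H1) applies also to a multiple $r\lambda$ of a slope, if $r\lambda$ is
longer than $2\pi$. One fills the $r$-fold cover of the torus in which
$r\lambda$ is primitive, and divides by the rotation of order $r$. This gives a
complete negatively curved orbifold with fundamental group
$\pi_1H/\ncl{\lambda^r}$. Such an orbifold is the quotient of a Hadamard
manifold \cite[chapter III.$\mathcal G$]{BrH}. So the groups of the other cusps
and of the tubes inject into $\pi_1H/\ncl{\lambda^r}$, as does the group
$\bZ\times\bZ/r$ of the filling.

\section{The $\rho$-invariant of a twisted diagram}\label{Srho}

\subsection{Cutting along tori}

We use the cobordism familiar from Wall's non-additivity theorem \cite{Wall}.

\begin{lemma}\label{Lcut}
Let $X_1,X_2,X_3$ be compact 3-manifolds with the same oriented boundary $T$, a
union of $q$ tori. Let a homomorphism from the fundamental group of
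$X_1\cup_TX_2\cup_TX_3$ to some group be given, and let $\rho_{ab}$ be the
resulting $\rho$-invariant of $X_a\cup_T-X_b$. Then
\[
\rho_{12}+\rho_{23}+\rho_{31}=O(q)\,.
\]
\end{lemma}

\begin{proof}
Take the product of $T$ with a hexagon, and attach the manifolds
$X_a\times[0,1]$ over three alternate sides. This gives a 4-manifold $W$ that is
homotopy equivalent to $X_1\cup_TX_2\cup_TX_3$ and bounded by the three closed
manifolds in question. Up to homotopy, $W$ arises from
$X_1\sqcup X_2\sqcup X_3\subset\partial W$ by attaching the product of $T$ with
a tripod, hence by attaching $O(q)$ cells. So both cokernels in (R2) have
dimension $O(q)$.
\end{proof}

Let $F$ be a torus with one hole, and put $P=F\times S^1$. We call the circles
$\{*\}\times S^1$ \emph{fibers}. In a surgery on a framed link, one can replace
the surgery solid torus of a component by $P$, gluing $\partial F$ to the
framing curve and the fiber to the meridian. It is well known that this is the
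same as taking the connected sum of that component with one component of the
Borromean rings, keeping its framing, and giving the two new components framing
$0$. We call this \emph{tying in Borromean rings}. It adds six crossings.

\subsection{A formula for large framings}

For $r\in\{1,2,\dots,\infty\}$ put
\[
\theta(r)=\frac13\Bigl(1-\frac1{r^2}\Bigr)\,.
\]
This function increases from $\theta(1)=0$ to $\theta(\infty)=1/3$. The next
statement refines Cha's bound for surgery presentations. Its model is the
formula of Casson and Gordon for cyclic groups \cite{CG}.

\begin{prop}\label{Pfr}
Let $Y$ be obtained by surgery on a link of $x$ crossings and $p$ components,
with integer framings $f_1,\dots,f_p$. Let $\phi:\pi_1Y\to\Gamma$ be any
homomorphism, and let $r_j$ be the order of the image of the $j$-th meridian.
Then
\[
\rho(Y,\phi)=\sum_{j=1}^pf_j\,\theta(r_j)+O(x+p)\,.
\]
\end{prop}

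\begin{proof}
\emph{Step 1: a model.} Fix $r$, and let
\[
G_r=\langle a,b,z\mid [a,b]=z,\ z\text{ central},\ z^r=1\rangle\,,
\]
the last relation being omitted for $r=\infty$. The element $z$ has order $r$.
On $\partial P$ let $\ell=\partial F$, and let $m$ be the fiber. Let $V_f$ be
the solid torus with boundary $\partial P$ and meridian $\ell+fm$. We orient
$P$ and $V_f$ like the neighborhood of a knot with meridian $m$ and longitude
$\ell$. Then $Z_f=V_f\cup-P$ is a circle bundle over the torus, whose Euler
number is $f$ up to a universal sign. Map $\pi_1Z_f$ to $G_r$ by sending the
two generators of $\pi_1F$ to $a^{-f}$ and $b$, and the fiber to $z$. Let
$R(f)$ be the $\rho$-invariant of this homomorphism.

We claim that
\begin{equation}\label{quasi}
R(f+f')=R(f)+R(f')+O(1)\,.
\end{equation}
Let $Z$ be the fiber sum of $Z_f$ and $Z_{f'}$. The two homomorphisms agree on
the neighborhoods of a fiber that are removed. Lemma \ref{Lcut}, with this
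solid torus as the third piece, gives $\rho(Z)=R(f)+R(f')+O(1)$. Since Euler
numbers add, we also have $Z=V_{f+f'}\cup-P'$. Here $P'$ is the product of
$S^1$ with a one-holed surface of genus 2, and the core of $V_{f+f'}$ is a
fiber, which maps to $z$. Lemma \ref{Lcut}, applied to $V_{f+f'}$, $P$ and
$P'$, gives
\[
\rho(Z)=R(f+f')+\rho(P\cup-P')+O(1)\,.
\]
As $P\cup-P'$ is a fixed manifold, (R3) shows \eqref{quasi}.

By \eqref{quasi}, the limit $\vartheta(r)=\lim_{f\to\infty}R(f)/f$ exists, and
\begin{equation}\label{lin}
R(f)=f\,\vartheta(r)+O(1)
\end{equation}
for all $f\in\bZ$, with a constant independent of $r$.

\emph{Step 2: the formula with $\vartheta$ in place of $\theta$.} Amalgamate
$\Gamma$ with one copy of $G_{r_j}$ for each $j$, identifying $z$ with the
image of the $j$-th meridian. All these groups inject into the amalgam, so by
(R1) we may compute over it. Let $Y'$ be obtained from $Y$ by replacing each
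surgery solid torus $V_{f_j}$ by $P$, with $\ell$ glued to the zero-framed
longitude. The homomorphism extends over these copies of $P$ as in step 1.
Lemma \ref{Lcut} and \eqref{lin} give
\[
\rho(Y,\phi)=\rho(Y')+\sum_jf_j\,\vartheta(r_j)+O(p)\,.
\]
Now $Y'$ is obtained by tying Borromean rings into every component and setting
all framings to $0$. So $\rho(Y')=O(x+p)$ by (R3).

\emph{Step 3: the value of $\vartheta$.} Let $U$ be the closure of the 2-braid
$\sigma_1$, let $C$ be its axis, and let $E$ be a meridian of $C$. Surgery on
$U\cup C\cup E$ with framings $-4n,0,n$ gives the $0$-surgery on the positive
$(2,2n+1)$-torus knot. Send the meridian of $U$ to $1\in\bZ/r$. The meridian of
$E$ is homotopic to the longitude of $C$, up to orientation, and so goes to
$\pm2$. If $r'$ is the order of $2$ in $\bZ/r$, step 2 gives
\[
\rho=n\bigl(\vartheta(r')-4\vartheta(r)\bigr)+O(1)\,.
\]
The Levine--Tristram signature of this torus knot at $e^{2\pi i\alpha}$, for
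$|\alpha|\le\frac12$, is $-4n|\alpha|+O(1)$. The mean value of $4|\alpha|$ in
(R4) is $1-r^{-2}$ for odd $r$, and $1$ for even $r$ and for $r=\infty$. Letting
$n\to\infty$, we find $\vartheta(r)=\theta(r)$ for odd or infinite $r$, and
$4\vartheta(r)=1+\vartheta(r/2)$ for even $r$. The function $\theta$ obeys the
same recursion, so $\vartheta=\theta$.
\end{proof}

\subsection{Application to diagrams}

Let $D$ be a reduced diagram of $K$ with $c(D)>0$, and $h=h(D)$. Let $K_0$ be
the knot obtained by removing $n_i$ full twists from the $i$-th twist, for all
$i$. By lemma \ref{Lt}, the link
\[
L_0=K_0\cup C_1\cup\dots\cup C_t
\]
has $O(h)$ crossings and components.

For $I\subset\{1,\dots,t\}$ let $M_I$ be the exterior of $K\cup C_I$. It is a
Dehn filling of the exterior of $L_0$. Write $T_i$ for its boundary torus
around $C_i$. We close $M_I$ up to a manifold $Y_I$ as follows. To the torus
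around $K$ we glue a copy of $P$, with $\partial F$ going to the longitude and
the fiber to the meridian. To each $T_i$, $i\in I$, we glue a copy $P_i$ of $P$,
with $\partial F$ going to $\mu_i$ and the fiber to $\lambda_i$. The
orientations of these curves do not matter, by the symmetries of $P$. All curves
$\lambda_1,\dots,\lambda_t$ lie in $Y_I$.

\begin{prop}\label{Pdiag}
For every $I$ and every homomorphism $\phi$ of $\pi_1Y_I$,
\[
\rho(Y_I,\phi)=-\sum_{i=1}^tn_i\,\theta\bigl(\ord\phi(\lambda_i)\bigr)+O(h)\,.
\]
\end{prop}

\begin{proof}
The knot $K$ arises from $K_0$ by $1/n_i$ surgery on each $C_i$. Equivalently,
we give $C_i$ framing $0$ and add a meridian $E_i$ of it with framing $-n_i$.
After the $0$-surgery, $E_i$ is isotopic to the core of the surgery solid
torus. This identifies the meridian of $E_i$ with $\lambda_i$, and its framing
curve with $\mu_i$, up to orientation. Thus $Y_I$ is obtained from
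$L_0\cup E_1\cup\dots\cup E_t$ by giving $K_0$ framing $0$ and tying Borromean
rings into $K_0$ and into each $E_i$ with $i\in I$. This link has $O(h)$
crossings and components, and only the $E_i$ can have non-zero framings. Apply
proposition \ref{Pfr}.
\end{proof}

\section{The length of twists}\label{Slen}

\subsection{Essential twists}

\begin{proof}[Proof of theorem \ref{TM}(a)]
If $K$ is trivial, its group is abelian and no twist is essential. So let $K$ be
non-trivial. The manifold $Y_\varnothing$ depends only on $K$. Put
$\rho(K)=\rho(Y_\varnothing,\mathrm{id})$. Mirroring $K$ reverses the
orientation of $Y_\varnothing$, so $\rho(!K)=-\rho(K)$.

The group of $K$ is torsion-free and injects into $\pi_1Y_\varnothing$. Hence
$\lambda_i$ has infinite order for an essential twist, and is trivial
otherwise. By proposition \ref{Pdiag},
\begin{equation}\label{rhoK}
\rho(K)=-\frac13\sum_{i\ \mathrm{essential}}n_i+O\bigl(h(D)\bigr)\,.
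\end{equation}
Choose a reduced diagram $D'$ of $K$ with $c_+(D')=c_+(K)$, and add to
\eqref{rhoK} the same equation for the diagram $!D'$ of $!K$. The left sides
cancel, and both sums are non-negative. With lemma \ref{Lg} we get
\[
\sum_{i\ \mathrm{essential}}n_i=O\bigl(h(D)+h(!D')\bigr)=O(\kappa)\,.
\]
Finally $m_i\le2n_i+1$, and $t=O(\kappa)$ by lemmas \ref{Lg} and \ref{Lt}.
\end{proof}

\subsection{Inessential twists}

An inessential twist is invisible in the knot group. We make it visible by
drilling out its crossing circle, and then compare two homomorphisms.

\begin{prop}\label{Piness}
Let $D$ be a reduced diagram of $K$, and let $I$ be a non-empty set of
inessential twists such that the link $K\cup C_I$ is not split. Then
$n_i=O(h(D))$ for some $i\in I$.
\end{prop}

\begin{proof}
We may assume that no proper subset of $I$ satisfies the hypothesis. Put
$h=h(D)$, $M=M_I$ and $Y=Y_I$. The manifold $M$ is irreducible and has
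incompressible boundary. It is not $T^2\times[0,1]$, since all linking numbers
vanish.

Cut $M$ along its characteristic tori into hyperbolic and Seifert fibered
\emph{pieces}. (For the facts about Seifert manifolds used below, see
\cite{Ja}.) A Seifert piece lies in $S^3$, so it contains no Klein bottle. It is
neither a solid torus nor $T^2\times[0,1]$. Hence its base orbifold is
orientable and has negative Euler characteristic. In particular its essential
annuli are vertical. For a piece $H$, let $\hat H$ be the union of $H$ with the
adjacent neighborhoods of circles $C_i$. The manifolds $\hat H$ make up the
exterior of $K$.

For $i\in I$, the crossing disk of $C_i$ meets $M$ in a pair of pants $\Pi_i$.
It is incompressible, because each essential simple curve on it is parallel to
an essential curve of $\partial M$. Isotope $\Pi_i$ to meet the characteristic
tori minimally. They cut it into one pair of pants $\Pi_i'$ and some annuli, and
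each of these is essential in its piece.

\smallskip
\emph{Step 1: if $T_i$ lies on a Seifert piece $H$, then $\lambda_i$ is a
fiber.} This is clear if $\lambda_i$ lies on one of the annuli. Otherwise
$\Pi_i'$ lies in $H$, and we may assume that it is horizontal. It then meets
every boundary torus of $H$ in curves that are not fibers. So none of the annuli
of $\Pi_i$ lies in $H$. Therefore the other two boundary curves of $\Pi_i'$ both
lie on the component of $\partial H$ that separates $H$ from $K$.

The fibers of $H$ can be oriented coherently, and then cross $\Pi_i'$ always in
the same direction. Thus these two curves, oriented as the boundary of
$\Pi_i'$, are homologous on that torus. But their linking numbers with $K$ are
$1$ and $-1$, a contradiction.

\smallskip
\emph{Step 2: for such a piece, $\hat H$ has incompressible boundary, and $C_i$
is not null-homotopic in $\hat H$.} Suppose that a second torus $T_j$ lies on
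$H$. By step 1, a vertical annulus joins $\lambda_i$ to $\lambda_j$, so $C_j$
can be isotoped into a thin neighborhood of $C_i$. A splitting sphere for
$K\cup C_{I\setminus\{j\}}$ would then split $K\cup C_I$. So there is none,
contrary to the minimality of $I$.

Hence $\hat H$ arises from $H$ by one filling. The fibration extends, with
$C_i$ as a regular fiber. Suppose that $\hat H$ is a solid torus. As
$H\ne T^2\times[0,1]$, its core is an exceptional fiber, and $C_i$ is a
$(p,q)$-cable of the core with $q\ge2$ and $p$ prime to $q$. Two regular fibers
then have linking number $pq\ne0$, whereas $C_i$ and $\lambda_i$ have linking
number $0$. So $\hat H$ is a Seifert manifold with boundary other than a solid
torus, and the claim follows.

\smallskip
\emph{Step 3: some $T_i$ lies on a hyperbolic piece, with $\mu_i$ of length at
most $2\pi$.} Suppose not. By (H1) and step 2, every $\hat H$ then has
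incompressible boundary, and each $C_i$, $i\in I$, is non-trivial in the group
of the $\hat H$ containing it. These groups inject into the group of $K$. This
contradicts the assumption that the twists in $I$ are inessential.

We fix such an index $i$, and let $H$ be its piece. Since $H$ has no essential
annulus, $\lambda_i$ is a boundary curve of $\Pi_i'\subset H$. By (H2) it has
length at most 6. By (H3), $\vol H=O(h)$.

\smallskip
\emph{Step 4: the double of $Z=H^\circ\cup P_i$ has a triangulation with $O(h)$
tetrahedra.} On the flat torus $T_i$, the basis $\mu_i,\lambda_i$ has lengths at
most $2\pi$, and all closed geodesics have length at least $\ell_0$. Such marked
flat tori form a compact family. So the metric of $H^\circ$ extends over $P_i$
with universal bounds on curvature, injectivity radius and volume. On the
collars \eqref{collar} of the other boundary tori, make the warping functions
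constant near the boundary. This too can be done within universal bounds. The
double of $Z$ now satisfies the hypothesis of (H4), with volume $O(h)$. We also
note that $\partial Z$ consists of $O(h)$ tori.

\smallskip
\emph{Step 5: two homomorphisms.} Fix a universal integer $r>2\pi/\ell_0$. Put
\[
\Gamma=\pi_1Y\,,\qquad\Gamma'=\Gamma/\ncl{\lambda_i^r}\,,
\]
and let $\phi:\Gamma\to\Gamma'$ be the projection. Let $Q$ be the closure of
$Y\setminus Z$. Its components are tubes of $H$, and the manifolds attached to
the cusps of $H$ other than $T_i$. All tori along which $Y$ is assembled from
the pieces and the copies of $P$ are separating and incompressible. So
$\lambda_i$ has infinite order in $\Gamma$, and the group of each component of
$Q$ injects into $\Gamma$.

These groups inject into $\Gamma'$ as well. Indeed, $\Gamma'$ is obtained from
$\pi_1H/\ncl{\lambda_i^r}$ by amalgamating with $\pi_1F\times\bZ/r$ along
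$\bZ\times\bZ/r$, and with the groups of the manifolds at the other cusps along
the cusp groups. Since $r\lambda_i$ is longer than $2\pi$, the remark ending
\S\ref{Shyp} shows that all amalgamating maps are injective, and that the tube
groups inject.

Now attach two copies of $Z$ to $Q$. The fundamental group of this space maps to
the group of a graph of groups with two vertices, carrying $\Gamma$ and
$\Gamma'$, and one edge for each component of $Q$. By the preceding paragraphs,
$\Gamma$ and $\Gamma'$ inject into this group. On the two copies of $Y$ the map
restricts to $\mathrm{id}$ and to $\phi$. Lemma \ref{Lcut}, with (R1), (R3) and
step 4, gives
\[
\rho(Y,\phi)-\rho(Y,\mathrm{id})=O(h)\,.
\]
By proposition \ref{Pdiag}, this means that
\[
\sum_{j=1}^tn_j\Bigl(\theta(\ord\lambda_j)-\theta\bigl(\ord\phi(\lambda_j)\bigr)
\Bigr)=O(h)\,.
\]
Every term is non-negative, because $\theta$ is increasing. The term $j=i$ is at
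least $n_i/(3r^2)$. So $n_i=O(h)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{TM}(b)]
We have $h(D)\le2\kappa$ by lemma \ref{Lg}. Choose the integer $A$ so large that
part (a) holds, and that the conclusion of proposition \ref{Piness} implies
$m_i\le A\kappa$. Let $J$ be the set of twists longer than $A\kappa$. They are
inessential by part (a). By proposition \ref{Piness}, the link $K\cup C_I$ is
split for every non-empty $I\subset J$. Thus, when $K\cup C_J$ is decomposed
along spheres into non-split links, $K$ forms one of these links by itself.
\end{proof}

\subsection{First applications and examples}

\begin{corollary}\label{Cshort}
Let $D$ be a reduced diagram of $K$, and $\kappa=c_-(D)+c_+(K)$. Shorten each
twist of more than $A\kappa$ crossings, by removing full twists, to length
$A\kappa+1$ or $A\kappa+2$. The result is a diagram of $K$ with $O(\kappa^2)$
crossings.
\end{corollary}

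\begin{proof}
The knot type is preserved by theorem \ref{TM}(b) and \S\ref{Smv}. There are
$O(\kappa)$ twists and at most $\kappa$ negative crossings.
\end{proof}

In particular $c_-(K)$ is attained by a diagram of $O(c(K)^2)$ crossings. Since
knot equivalence is decidable \cite{Mat}, so is the question whether a given
knot is $k$-almost positive.

Recall that the $A$-splitting of a positive crossing is the one used in
Seifert's algorithm. A diagram is \emph{$A$-adequate} if no crossing joins a
circle of the all-$A$ state to itself. A knot is \emph{semiadequate} if it or
its mirror image has such a diagram.

\begin{corollary}\label{Cadeq}
Let $D$ be a reduced diagram of $K$ that is $A$-adequate or satisfies
$g(D)=g(K)$. Then $c(D)\le(A+1)\bigl(c_-(D)+c_+(K)\bigr)$.
\end{corollary}

\begin{proof}
Let $S$ be the surface of the all-$A$ state in the first case, and the canonical
Seifert surface in the second. The frontier of a regular neighborhood of $S$ in
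the exterior of $K$ is incompressible, by Ozawa \cite{Oz} resp.\ by minimality
of the genus. So $\pi_1(S^3\setminus S)$ injects into the knot group.

Each $C_i$ can be taken disjoint from $S$, encircling one of its bands. The
crossing at this band is not nugatory, so some closed curve on $S$ runs through
the band exactly once. This curve has linking number $\pm1$ with $C_i$. Hence
$C_i$ is not null-homotopic in $S^3\setminus S$. So all twists are essential,
and theorem \ref{TM}(a) applies.
\end{proof}

\begin{exam}\label{Ex}
The 4-crossing diagram of the figure-8-knot consists of a positive and a
negative reverse clasp.

For even $k$, lengthen both to $k$ crossings. This gives an alternating diagram
of an achiral $k$-almost positive rational knot. It has an essential twist of
length $k=\kappa/2$. So the order of the bound in theorem \ref{TM}(a) is
optimal, even for achiral knots.

Alternatively, replace the negative clasp by a chain of $k$ positive crossings
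followed by $k$ negative ones. This gives a reduced unknot diagram with
$\kappa=k$ and a twist of length $k$. No sphere separates the crossing circle of
this twist from the knot, since a full twist along it restores the
figure-8-knot. So the order of the bound in part (b) is optimal, even for the
unknot. The other twist of this diagram can be made arbitrarily long without
changing the knot, so the alternative in part (b) does occur.
\end{exam}

\section{Unknot diagrams and achiral knots}\label{Sapp}

\subsection{Reduction of diagrams}

A \emph{box} in a diagram $D_1$ is a rectangle through which two oppositely
oriented strands run, from one end to the other, without crossing. We also
regard it as a small ball in $S^3$. It has a crossing circle and a crossing
disk, as a twist does. Given $p$ disjoint boxes and non-negative integers
$\mathbf n=(n_1,\dots,n_p)$, let $D_1(\mathbf n)$ be obtained by inserting
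$2n_j$ positive crossings into the $j$-th box. Put $|\mathbf n|=\sum n_j$.

\begin{lemma}\label{Lbox}
Let $D_1$ be a diagram of $K$ with boxes whose crossing circles are separated
from $K$ by a sphere. Then there is a number $N$ such that every
$D_1(\mathbf n)$ can be turned into a minimal crossing diagram of $K$
\begin{enumerate}
\item[(i)] by reducing wave moves and at most $N$ other wave moves, each adding
at most four crossings, and also
\item[(ii)] by at most $N(1+|\mathbf n|)$ Reidemeister moves.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number $p$ of boxes. For $p=0$ this is Reidemeister's
theorem.

First we observe that the claim is unaffected by an isotopy of $K$ that carries
the boxes along rigidly. By Kauffman's theorem on graphs with rigid vertices
\cite{Kf}, such an isotopy is realized by finitely many of the following moves:
Reidemeister moves outside the boxes, passing a strand over or under a box, and
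turning a box over. It is enough to turn boxes about the axis parallel to their
strands, since any other way of turning a box over differs from this one by a
motion during which the box stays horizontal.

In $D_1(\mathbf n)$, passing a strand across the $j$-th box is a single wave
move that adds at most four crossings. It can also be done by $O(1+n_j)$
Reidemeister moves. Turning the box over replaces the 2-braid $\sigma^{m}$ in it
by $\sigma^{\mp1}\sigma^m\sigma^{\pm1}$, which is a single Reidemeister II move.
The sequence of moves does not depend on $\mathbf n$, and this proves the
observation.

Now let $p>0$. The crossing circles form an unlink in a ball missing $K$, so
they bound disjoint disks $\Delta_j$ missing $K$. Arrange that the interiors of
these disks meet the interiors of the crossing disks transversally, in circles.
Each such circle has linking number $0$ with $K$. So in its crossing disk it
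encloses both points of $K$ or neither. Hence in each crossing disk the two
points of $K$ are joined by an arc missing all $\Delta_j$. Such an arc is unique
up to isotopy in the disk, and we may take the boxes to be thin neighborhoods of
these arcs.

The crossing disk meets the boundary of its box in a curve, which is now
null-homotopic in the complement of $K$ and the open boxes. By Dehn's lemma and
an innermost circle argument, these $p$ curves bound disjoint disks there.
Adding the parts of the crossing disks inside the boxes, we obtain $p$ disjoint
spheres. Each meets $K$ in two points, cuts its own box in half, and misses the
other boxes.

One of these spheres, say the $j$-th, bounds a ball that contains none of the
others. Shrink this ball onto a small neighborhood of the half of the box that
it contains. By the observation, we may thus assume that in $D_1$ the two
strands leaving one end of the $j$-th box close up through a one-string tangle
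that contains no box. The $2n_j$ crossings in this box are then nugatory, and
$2n_j$ reducing wave moves remove them, leaving the rest of the diagram as it
is. Alternatively, we can remove them by rotating the tangle $n_j$ times. Each
rotation costs a number of Reidemeister moves independent of $\mathbf n$. We are
left with $p-1$ boxes, and the induction hypothesis applies.
\end{proof}

We prove parts (1) and (2) of theorem \ref{TU} for all knots at once.

\begin{theorem}\label{Tred}
For every $\kappa$ there is a number $N_\kappa$ with the following property.
Let $D$ be an $n$-crossing diagram of a knot $K$ with
$c_-(D)+c_+(K)\le\kappa$. Then $D$ can be turned into a minimal crossing diagram
of $K$ by wave moves, all but at most $N_\kappa$ of which are reducing, through
diagrams of at most $n+N_\kappa$ crossings. If $D$ is reduced, it can be turned
into a minimal crossing diagram by at most $N_\kappa\,n$ Reidemeister moves.
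\end{theorem}

\begin{proof}
Nugatory crossings are removed by reducing wave moves, so let $D$ be reduced,
with $n>0$. In each twist of more than $A\kappa$ crossings, replace $2n_i$
crossings by a box. Then $D=D_1(\mathbf n)$, where $D_1$ has $O(\kappa^2)$
crossings and $O(\kappa)$ boxes, and $1+|\mathbf n|\le n$. Twisting does not
change the exterior of the link formed by the knot and these crossing circles.
So by theorem \ref{TM}(b), $D_1$ satisfies the hypothesis of lemma \ref{Lbox}.
For given $\kappa$ there are only finitely many possibilities for $D_1$. Let
$N_\kappa$ be four times the largest of their numbers $N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{TU}]
For the unknot $c_+(K)=0$, so $\kappa=k$. Parts (1) and (2) follow from theorem
\ref{Tred}, and part (3) from corollary \ref{Cshort}.
\end{proof}

Theorem \ref{Tred} applies with $\kappa=2k$ to all $k$-almost positive diagrams
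of achiral knots. It thus gives a counterpart, for all $k$, of the
simplification results in \cite[\S5.7]{St}. (Without a restriction on $c_-(D)$,
Lackenby \cite{La2} has given a polynomial bound on the number of Reidemeister
moves for each fixed knot type.)

Part (3) of theorem \ref{TU} has a converse. By theorem \ref{TM}(b), any $\bt$
moves at twists of more than $Ak$ crossings keep a reduced $k$-almost positive
unknot diagram unknotted. So we have a finite description for every $k$.

\begin{corollary}
There are finitely many reduced $k$-almost positive unknot diagrams in which no
twist has more than $Ak+2$ crossings. The reduced $k$-almost positive unknot
diagrams are exactly those obtained from these by $\bt$ moves at twists of more
than $Ak$ crossings.\qed
\end{corollary}

\subsection{Achiral knots}

We begin with the count. Its point is that the length of an inessential twist
need not be known in order to recover the knot.

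\begin{prop}\label{Pcount}
The number of knots with $c_+(K)+c_-(K)\le\kappa$ is at most $e^{O(\kappa)}$.
\end{prop}

\begin{proof}
Let $D$ be a reduced diagram of such a knot with $c_-(D)=c_-(K)$, and let $I$ be
the set of its inessential twists. Remove $n_i$ full twists from each of them,
and call the resulting knot $K_1$. By theorem \ref{TM}(a) and lemmas \ref{Lg}
and \ref{Lt}, the link $K_1\cup C_I$ has a connected diagram with $O(\kappa)$
crossings.

Its exterior is $M_I$. The identification matches the meridian and longitude of
$K_1$ with those of $K$, because all linking numbers vanish. The group of $K$
arises from $\pi_1M_I$ by killing the $\mu_i$, and this also kills the
$\lambda_i$. Therefore
\[
\pi_1(S^3\setminus K)=\pi_1M_I\big/\ncl{\pi_1T_i: i\in I}\,.
\]
The right side, with the images of the meridian and longitude, depends only on
the link $K_1\cup C_I$ and its distinguished oriented component $K_1$. By
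Waldhausen's theorem \cite{Wa}, these data determine $K$. Finally, the number of
connected link diagrams of at most $x$ crossings with a distinguished oriented
component is $e^{O(x)}$, by the enumeration of planar maps \cite{Tu}.
\end{proof}

Corollary \ref{Cshort} already bounds the crossing number of these knots by
$O(\kappa^2)$. A small explicit constant can be obtained from the arc index
$\alpha(K)$, the least size of a grid diagram of $K$.

\begin{prop}\label{Parc}
For a non-trivial knot, $\alpha(K)\le3\bigl(c_+(K)+c_-(K)\bigr)-2$ and
$c(K)\le\alpha(K)^2/4$.
\end{prop}

\begin{proof}
Let $D$ be a diagram of $K$ with $c_-(D)=c_-(K)$, and switch all its negative
crossings. K\'alm\'an \cite{Ka}, extending work of Tanaka and Ng, shows that
this positive diagram is isotopic to a Legendrian front with two cusps on each
Seifert circle. Its Thurston--Bennequin number is $c(D)-s(D)=2g(D)-1\ge1$.

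A crossing of a front can be switched at the cost of two new cusps: put a zigzag
into the strand of larger slope, so that it crosses the other strand with
smaller slope. Switching a positive crossing in this way lowers the
Thurston--Bennequin number by 3. So the maximal Thurston--Bennequin number
satisfies $\TB(K)\ge1-3c_-(K)$, and likewise $\TB(!K)\ge1-3c_+(K)$. The first
claim now follows from the identity $\alpha(K)=-\TB(K)-\TB(!K)$ of Dynnikov and
Prasolov \cite{DP}.

For the second claim, regard a grid diagram of size $\alpha$ as lying on a
torus. Cut it open between two columns and between two rows, chosen uniformly
and independently at random. Let $x_{ab}$ be the probability that the horizontal
edge in row $a$ passes through column $b$, and $y_{ab}$ the probability that the
vertical edge in column $b$ passes through row $a$. The expected number of
crossings is $\sum x_{ab}y_{ab}$. If the two vertices in row $a$ divide it into
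arcs of lengths $d$ and $\alpha-d$, then
\[
\sum_bx_{ab}^2\ \le\ d\Bigl(\frac{\alpha-d}{\alpha}\Bigr)^2+
(\alpha-d)\Bigl(\frac d\alpha\Bigr)^2=\frac{d(\alpha-d)}{\alpha}\ \le\
\frac\alpha4\,.
\]
The same holds for columns. By the Cauchy--Schwarz inequality,
$\sum x_{ab}y_{ab}\le\alpha^2/4$.
\end{proof}

\begin{proof}[Proof of theorem \ref{TA}]
For the knots in question $c_+(K)=c_-(K)=k$. So $c(K)\ge2k$, and the rest of
part (2) is proposition \ref{Parc}. The upper bound in part (1) is proposition
\ref{Pcount}.

By Thistlethwaite \cite{Th}, an $A$-adequate diagram has the least possible
number of negative crossings. Hence $J\#!J$ is $k$-almost positive and achiral
for each rational knot $J$ of $k$ crossings. There are at least
$(2^{k-2}-1)/3$ such knots $J$, with mirror images counted separately
\cite{ES}. With unique prime factorization, this gives the lower bound in part
(1).

An achiral semiadequate knot has an $A$-adequate diagram $D$, and removing
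nugatory crossings preserves $A$-adequacy. Then $c_-(D)=k$, and corollary
\ref{Cadeq} gives $c(K)\le2(A+1)k$. This proves part (3).
\end{proof}

\subsection{A conjecture}\label{Sconj}

Theorem \ref{TM} bounds the \emph{total} length of the essential twists, but the
length of the remaining non-split twists only \emph{one at a time}. We expect
that their total is linear too.

\begin{conj}
Let $D$ be a reduced diagram of $K$ such that none of the links $K\cup C_i$ is
split. Then $c(D)=O\bigl(c_-(D)+c_+(K)\bigr)$.
\end{conj}

This would give $c(K)=O(k)$ for all $k$-almost positive achiral knots. We have
proved it when all twists are essential, and have proved a quadratic bound in
general. The obstacle lies in step 3 of proposition \ref{Piness}, which
guarantees only one short slope. The argument must then be repeated for the
other twists, and each repetition costs a new error term $O(h)$.

\begin{thebibliography}{99}\small

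\bibitem{Ag} I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol.
\textbf{4} (2000), 431--449.

\bibitem{BH} S.~A.~Bleiler and C.~D.~Hodgson, \emph{Spherical space forms and
Dehn filling}, Topology \textbf{35} (1996), 809--833.

\bibitem{BDG} J.-D.~Boissonnat, R.~Dyer and A.~Ghosh, \emph{Delaunay
triangulation of manifolds}, Found. Comput. Math. \textbf{18} (2018), 399--431.

\bibitem{BrH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem{CG} A.~J.~Casson and C.~McA.~Gordon, \emph{On slice knots in dimension
three}, Proc. Sympos. Pure Math. \textbf{32}, part 2 (1978), 39--53.

\bibitem{Cha} J.~C.~Cha, \emph{A topological approach to Cheeger--Gromov
universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math.
\textbf{69} (2016), 1154--1209; arXiv:1405.1805.

\bibitem{CO} J.~C.~Cha and K.~E.~Orr, \emph{$L^2$-signatures, homology
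localization, and amenable groups}, Comm. Pure Appl. Math. \textbf{65} (2012),
790--832.

\bibitem{ChG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann
dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open
manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem{Co} T.~D.~Cochran, \emph{Noncommutative knot theory}, Algebr. Geom.
Topol. \textbf{4} (2004), 347--398.

\bibitem{COT} T.~D.~Cochran, K.~E.~Orr and P.~Teichner, \emph{Structure in the
classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004),
105--123.

\bibitem{DP} I.~A.~Dynnikov and M.~V.~Prasolov, \emph{Bypasses for rectangular
diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow
Math. Soc. \textbf{74} (2013), 97--144.

\bibitem{ES} C.~Ernst and D.~W.~Sumners, \emph{The growth of the number of prime
knots}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 303--315.

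\bibitem{HN} J.~Hass and T.~Nowik, \emph{Unknot diagrams requiring a quadratic
number of Reidemeister moves to untangle}, Discrete Comput. Geom. \textbf{44}
(2010), 91--95.

\bibitem{HL} A.~He and C.~Lunel, \emph{Hard knot diagrams and hard
triangulations}, arXiv:2612.08508.

\bibitem{HTW} J.~Hoste, M.~Thistlethwaite and J.~Weeks, \emph{The first
1,701,936 knots}, Math. Intelligencer \textbf{20} (1998), no.~4, 33--48.

\bibitem{Ja} W.~Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional
Conf. Ser. in Math. \textbf{43}, Amer. Math. Soc., 1980.

\bibitem{Ka} T.~K\'alm\'an, \emph{Maximal Thurston--Bennequin number of
$+$adequate links}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2969--2977.

\bibitem{Kf} L.~H.~Kauffman, \emph{Invariants of graphs in three-space}, Trans.
Amer. Math. Soc. \textbf{311} (1989), 697--710.

\bibitem{KMS} M.~Kouno, K.~Motegi and T.~Shibuya, \emph{Twisting and knot
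types}, J. Math. Soc. Japan \textbf{44} (1992), 199--216.

\bibitem{La} M.~Lackenby, \emph{A polynomial upper bound on Reidemeister moves},
Ann. of Math. \textbf{182} (2015), 491--564.

\bibitem{La2} M.~Lackenby, \emph{A polynomial upper bound on Reidemeister moves
for each link type}, arXiv:2602.09923.

\bibitem{Ma} Y.~Mathieu, \emph{Unknotting, knotting by twists on disks and
property (P) for knots in $S^3$}, in: Knots 90, de Gruyter, 1992, 93--102.

\bibitem{Mat} S.~Matveev, \emph{Algorithmic topology and classification of
3-manifolds}, Springer, 2003.

\bibitem{Mo} H.~R.~Morton, \emph{Seifert circles and knot polynomials}, Math.
Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem{Oz} M.~Ozawa, \emph{Essential state surfaces for knots and links},
J. Aust. Math. Soc. \textbf{91} (2011), 391--404.

\bibitem{PZ} C.~Petronio and A.~Zanellati, \emph{Algorithmic simplification of
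knot diagrams: new moves and experiments}, J. Knot Theory Ramifications
\textbf{25} (2016), 1650059.

\bibitem{PT} J.~H.~Przytycki and K.~Taniyama, \emph{Almost positive links have
negative signature}, J. Knot Theory Ramifications \textbf{19} (2010), 187--289.

\bibitem{So} T.~Soma, \emph{The Gromov invariant of links}, Invent. Math.
\textbf{64} (1981), 445--454.

\bibitem{St} A.~Stoimenow, \emph{Diagram genus, generators and applications},
arXiv:1101.3390.

\bibitem{St2} A.~Stoimenow, \emph{On some restrictions to the values of the
Jones polynomial}, Indiana Univ. Math. J. \textbf{54} (2005), 557--574.

\bibitem{Th} M.~B.~Thistlethwaite, \emph{On the Kauffman polynomial of an
adequate link}, Invent. Math. \textbf{93} (1988), 285--296.

\bibitem{Thu} W.~P.~Thurston, \emph{The geometry and topology of
three-manifolds}, lecture notes, Princeton, 1979.

\bibitem{Tu} W.~T.~Tutte, \emph{A census of planar maps}, Canad. J. Math.
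\textbf{15} (1963), 249--271.

\bibitem{Wa} F.~Waldhausen, \emph{On irreducible 3-manifolds which are
sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Non-additivity of the signature}, Invent.
Math. \textbf{7} (1969), 269--274.

\end{thebibliography}

\end{document}
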